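\documentclass[10pt]{article}
\usepackage[fleqn,leqno]{amsmath}
\usepackage{amssymb,amsthm,mathtools,enumitem,parskip,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{alphatheorem}{Theorem}
\renewcommand\thealphatheorem{\Alph{alphatheorem}}
\setlist[enumerate]{label=(\roman*)}

\newcommand\Db{\mathbf{D}^{\mathrm{b}}}
\newcommand\kk{\mathbf{k}}
\newcommand\LL{\mathbf{L}}
\newcommand\RR{\mathbf{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cO{\mathcal{O}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\cV{\mathcal{V}}
\newcommand\normal{\mathrm{N}}
\newcommand\ladj{^{\mathrm{L}}}
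\newcommand\radj{^{\mathrm{R}}}
\newcommand\ext[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\RHom{\mathbf{R}Hom}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Tor{Tor}

\title{Derived categories of flips and Koszul complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Bondal--Orlov attached to every standard flip an embedding of derived categories, and Belmans--Fu--Raedschelders determined its semiorthogonal complement. We give a short proof of both results at once. A Koszul computation shows that the flip functor matches the twisted differential forms on corresponding fibers of the two exceptional loci, up to objects of the expected complement. The decomposition then follows by testing against skyscraper sheaves.

  The argument works in any characteristic. It does not use Orlov's blowup formula, and recovers it as a special case.
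\end{abstract}

\section{Introduction}

\subsection*{Derived categories of flips}
According to the DK-hypothesis \cite{BO,KawamataDK}, a birational modification which lowers the canonical divisor should make the derived category smaller. For arbitrary K-inequalities, counterexamples are given in the recent preprint \cite{ZZ}. For standard flips the prediction holds, and one knows exactly which part of the category is lost. Our purpose is to give a short proof of this description.

We use the notation of \cite{BFR}. Fix integers $k\geq\ell\geq0$, a smooth projective variety~$F$, and vector bundles $\cV$ and $\cV'$ on~$F$ of ranks $k+1$ and $\ell+1$. Write $\pi\colon Z\to F$ and $\pi'\colon Z'\to F$ for their projectivizations. A \emph{standard flip diagram}
\begin{equation}
  \label{eq:flip}
  \begin{tikzcd}
    Z \arrow[d, hook, "i"'] & E=Z\times_FZ' \arrow[l, "p"'] \arrow[r, "p'"] \arrow[d, hook, "j"] & Z' \arrow[d, hook, "i'"] \\
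    X & \tilde X \arrow[l, "\tau"'] \arrow[r, "\tau'"] & X'
  \end{tikzcd}
\end{equation}
consists of smooth projective varieties $X\supset Z$ and $X'\supset Z'$ whose blowups along $Z$ and~$Z'$ are the same variety~$\tilde X$, with the same exceptional divisor~$E$, such that
\begin{equation}
  \normal_{Z/X}\cong\cO_\pi(-1)\otimes\pi^*\cV',\quad
  \normal_{Z'/X'}\cong\cO_{\pi'}(-1)\otimes\pi'^*\cV,\quad
  \cO_E(E)\cong\cO(-1,-1).
\end{equation}
The functors to be studied are
\begin{equation}
  \begin{aligned}
    \Psi&\coloneqq\RR\tau_*\circ\LL\tau'^*\colon\Db(X')\to\Db(X),\\
    \Phi_m&\coloneqq i_*(\pi^*(-)\otimes\cO_\pi(m))\colon\Db(F)\to\Db(X),\qquad m\in\mathbb{Z}.
  \end{aligned}
\end{equation}
Bondal--Orlov \cite[theorem~3.6]{BO} showed that $\Psi$ is fully faithful. They take $F$ to be a point, and their argument is carried out over a general base in \cite{BFR}. The complement of the image was found by Belmans--Fu--Raedschelders \cite[theorem~A]{BFR}, for $k>\ell\geq1$ and in characteristic zero. We prove these results together, in the following form.

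\begin{alphatheorem}[Bondal--Orlov, Belmans--Fu--Raedschelders]
  \label{thm:flip}
  For every standard flip diagram \eqref{eq:flip} the following hold.
  \begin{enumerate}
    \item If $k>\ell$, then $\Phi_m$ is fully faithful for all $m\in\mathbb{Z}$.
    \item The functor $\Psi$ is fully faithful, and there is a semiorthogonal decomposition
      \begin{equation}
        \label{eq:sod}
        \Db(X)=\langle\Phi_{\ell-k}(\Db(F)),\dots,\Phi_{-1}(\Db(F)),\Psi(\Db(X'))\rangle.
      \end{equation}
  \end{enumerate}
\end{alphatheorem}

The proof in \cite{BFR} takes place in $\Db(\tilde X)$. Orlov's blowup and projective bundle formulas \cite{Orlov}, applied on both sides of \eqref{eq:flip}, produce a two-dimensional array of copies of $\Db(F)$. Semiorthogonality is obtained by reordering this array, and generation by a ``chess game'' on it, which is an induction on three indices. Part~(i) is deduced separately from the Bondal--Orlov criterion. Aravena \cite[\S5]{Aravena} has adapted this proof to twisted flips.

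Other arguments start from an explicit model of the flip. Toda \cite[theorem~3.3]{Toda} treats the toric model using variation of GIT, and Jiang \cite[theorem~5.17]{Jiang} treats the determinantal model using resolutions of generators, before extending the result by base change. For a different approach to the fully faithfulness of $\Psi$, see Pareschi \cite[example~4.1]{Pareschi}.

\begin{remark}
  Both extreme values of $\ell$ are allowed in our proof. For $k=\ell$ no $\Phi_m$ occurs in \eqref{eq:sod}, and we obtain the derived equivalence for a standard flop. For $\ell=0$ the variety $X=\tilde X$ is the blowup of $X'$ along $Z'=F$, and \eqref{eq:sod} is Orlov's blowup formula.
\end{remark}

\subsection*{The flip functor on a fiber}
We replace the analysis of $\Db(\tilde X)$ by one computation over a point $x\in F$. Let $P\cong\PP^k$ and $P'\cong\PP^\ell$ be the fibers of $\pi$ and $\pi'$ over~$x$, and set
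\begin{equation}
  \label{eq:AB}
  \begin{aligned}
    A_s&\coloneqq\Omega_P^s(s)[s]\in\Db(X), && 0\leq s\leq k,\\
    B_s&\coloneqq\Omega_{P'}^{\ell-s}(-s)[\ell-s]\in\Db(X'), && 0\leq s\leq\ell.
  \end{aligned}
\end{equation}
Let $\cC_x\subset\Db(X)$ be the subcategory generated by the sheaves $\Phi_m(\cO_x)=\cO_P(m)$ with $\ell-k\leq m\leq-1$, and let $\Psi\radj$ be the right adjoint of $\Psi$.

\begin{alphatheorem}
  \label{thm:fiber}
  The functor $\Psi\radj$ vanishes on $\cC_x$. For $0\leq s\leq\ell$ we have $\Psi\radj(A_s)\cong B_s$, and there is a distinguished triangle
  \begin{equation}
    \label{eq:triangle}
    C_s\to\Psi(B_s)\to A_s\xrightarrow{+1}\qquad\text{with }C_s\in\cC_x.
  \end{equation}
\end{alphatheorem}

Each assertion about $\Psi$ in theorem~\ref{thm:flip} follows from this in a few lines. The vanishing gives semiorthogonality. Applying $\Psi\radj$ to \eqref{eq:triangle} shows that $\Psi\radj\Psi$ fixes the $B_s$, which gives fully faithfulness. The triangle itself places the $A_s$ in the right-hand side of \eqref{eq:sod}, which gives generation. No previously known semiorthogonal decomposition and no local model of the flip is needed. The inputs are Koszul complexes, the cohomology of line bundles on projective space, and Grothendieck duality.

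Several of the ideas have precedents. The cohomology sheaves of the pullback of a skyscraper sheaf are the classical tool for generation in the blowup formula, see \cite{Orlov} and \cite[\S11.2]{Huybrechts}, and also the appendix of \cite{Pirozhkov}. Testing a functor on a spanning class is due to Bondal--Orlov \cite{BO} and Bridgeland \cite{BridgelandFM}. Closest in strategy is Kawamata \cite[proposition~3.1]{KawamataG24}, who handles the local model of a standard flop by showing that the functor followed by its adjoint fixes a spanning class of line bundles. Such line bundles need not exist for a general diagram \eqref{eq:flip}, whereas the objects \eqref{eq:AB} always do. For the threefold flop with $k=\ell=1$ these objects are the simple perverse sheaves familiar from \cite{BridgelandFlops,VdB}.

\paragraph{Conventions}\quad
The ground field $\kk$ is algebraically closed, of any characteristic. Points are closed points, and a sheaf on a closed subvariety is identified with its direct image. The subcategory \emph{generated} by some objects is the smallest strictly full triangulated subcategory containing them. An object $M$ is \emph{filtered} by $G_1,\dots,G_n$ if there are morphisms $0=M_0\to M_1\to\dots\to M_n=M$ with these cones, in this order. Exact functors preserve filtrations, and truncation filters a bounded complex by its shifted cohomology sheaves, in order of increasing degree.

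We use two standard facts about smooth projective varieties. First, by Grothendieck duality \cite[\S3.4]{Huybrechts}, for a morphism $f$ of relative dimension $d$ the functor $\RR f_*$ has right adjoint $\LL f^*(-)\otimes\omega_f[d]$, and $\LL f^*$ has left adjoint $\RR f_*(-\otimes\omega_f[d])$. So $\Psi$ and $\Phi_m$ have left adjoints $\Psi\ladj$ and $\Phi_m\ladj$, and as $\omega_\tau\cong\cO_{\tilde X}(\ell E)$ we have
\begin{equation}
  \label{eq:adjoint}
  \Psi\radj=\RR\tau'_*\bigl(\LL\tau^*(-)\otimes\cO_{\tilde X}(\ell E)\bigr).
\end{equation}
Second, for $M\in\Db(Y)$,
\begin{equation}
  \label{eq:points}
  \RHom_Y(M,\cO_y)=0\text{ for all }y\in Y\quad\Longrightarrow\quad M=0,
\end{equation}
because the top cohomology sheaf of a nonzero object surjects onto a skyscraper sheaf.

\section{Two computations with Koszul complexes}
\label{sec:koszul}
Both lemmas of this section are classical. We include their proofs to keep the paper self-contained.

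\subsection{The excess formula}
For the first lemma, compare \cite[\S3]{Thomason} and \cite[propositions~11.8 and~11.12]{Huybrechts}.

\begin{lemma}
  \label{lem:excess}
  Consider a cartesian square of smooth varieties
  \begin{equation}
    \begin{tikzcd}
      W \arrow[r, hook, "j"] \arrow[d, "g"'] & Y \arrow[d, "f"] \\
      Z \arrow[r, hook, "i"] & X
    \end{tikzcd}
  \end{equation}
  in which $i$ is a closed immersion and $g$ is flat. Let $\cK$ be the kernel of the surjection $g^*\normal_{Z/X}^\vee\to\normal_{W/Y}^\vee$. Then for every coherent sheaf $\cG$ on $Z$ and every $r\geq0$,
  \begin{equation}
    \cH^{-r}(\LL f^*i_*\cG)\cong j_*(g^*\cG\otimes\ext{r}\cK).
  \end{equation}
\end{lemma}

\begin{proof}
  Take affine charts $\Spec S\to\Spec R$ of $f$. Let $I\subset R$ and $J=IS$ be the ideals of $Z$ and $W$, and let $G$ and $K$ be the modules corresponding to $\cG$ and $\cK$. Put $T_r\coloneqq\Tor_r^R(R/I,S)$. There are natural maps
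  \begin{equation}
    \begin{gathered}
      T_1\to\Tor_1^R(R/I,S/J)=I/I^2\otimes_{R/I}S/J,\\
      \ext{r}T_1\to T_r,\qquad
      G\otimes_{R/I}T_r\to\Tor_r^R(G,S).
    \end{gathered}
  \end{equation}
  They commute with localization, and hence glue. So it suffices to check, near a point of $W$, that the first is an isomorphism onto $K$ and that the other two are isomorphisms.

  After shrinking, $I$ is generated by a regular sequence $u_1,\dots,u_c$, and $T_\bullet$ is the homology algebra of its Koszul complex over $S$. Since $W$ and $Y$ are smooth, we may also assume that $u_1,\dots,u_d$ is a regular sequence in $S$ generating $J$. A change of basis of $S^{\oplus c}$ then turns $(u_1,\dots,u_c)$ into $(u_1,\dots,u_d,0,\dots,0)$. Thus $T_\bullet$ is the exterior algebra over $S/J$ on the last $c-d$ basis vectors, and these form a basis of $K$. This settles the first two maps. It also shows that $T_r$ is flat over $R/I$, as $g$ is flat. The spectral sequence $\Tor_q^{R/I}(G,T_r)\Rightarrow\Tor_{q+r}^R(G,S)$ is therefore concentrated in $q=0$, and the third map, being its edge map, is an isomorphism.
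\end{proof}

We will use two cases. For $f=i$ we have $\cK=\normal_{Z/X}^\vee$. If $f$ is the blowup along $Z$, with exceptional divisor $W=E$, then $\cK\cong\Omega_{E/Z}^1\otimes\cO_E(-E)$ by the relative Euler sequence.

\subsection{Differential forms on projective space}
The second lemma records the properties of Beilinson's collection \cite{Beilinson} that we need.

\begin{lemma}
  \label{lem:forms}
  On $\PP^n$ set $U_s\coloneqq\Omega^s(s)[s]$, and let $s,t\in[0,n]$.
  \begin{enumerate}
    \item\label{it:dual} $\RR\Gamma(\PP^n,U_s(-t))$ is $\kk$ if $s=t$, and zero otherwise.
    \item\label{it:simple} $\End(U_s)=\kk$.
    \item\label{it:span} The objects $U_s,\dots,U_n$ generate the same subcategory as $\cO(s-n-1),\dots,\cO(-1)$. For $s=0$ this subcategory contains all skyscraper sheaves.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $V\coloneqq\mathrm{H}^0(\PP^n,\cO(1))$. Twisting the Koszul complex of $V\otimes\cO(-1)\to\cO$ and cutting it in two gives resolutions
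  \begin{gather}
    0\to\cO(s-n-1)\to\ext{n}V\otimes\cO(s-n)\to\dots\to\ext{s+1}V\otimes\cO(-1)\to\Omega^s(s)\to0, \label{eq:left}\\
    0\to\Omega^s(s)\to\ext{s}V\otimes\cO\to\dots\to V\otimes\cO(s-1)\to\cO(s)\to0. \label{eq:right}
  \end{gather}
  As $\cO(-n),\dots,\cO(-1)$ have no cohomology, \ref{it:dual} follows from \eqref{eq:left} if $t<s$ and from \eqref{eq:right} if $t\geq s$. Resolving the first argument by \eqref{eq:right} and using \ref{it:dual}, we get $\RHom(U_s,U_s)\cong\RHom(\cO(s),U_s)\cong\kk$, whence \ref{it:simple}. The first claim of \ref{it:span} follows from \eqref{eq:left} by descending induction on $s$. For the second, a point is cut out by $n$ linear forms, and their Koszul complex twisted by $\cO(-1)$ resolves its skyscraper sheaf by sums of $\cO(-n-1),\dots,\cO(-1)$.
\end{proof}

\section{The semiorthogonal decomposition of a standard flip}
\label{sec:flip}
We first establish theorem~\ref{thm:fiber}. Theorem~\ref{thm:flip} is then the combination of three steps:
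\begin{enumerate}[label=\arabic*.]
  \item the functors are fully faithful, by propositions~\ref{prop:Psi} and~\ref{prop:Phi};
  \item their images are semiorthogonal, by propositions~\ref{prop:Phi} and~\ref{prop:orthogonal};
  \item their images generate $\Db(X)$, by proposition~\ref{prop:generation}.
\end{enumerate}

Fix $x\in F$. In the notation of lemma~\ref{lem:forms}, $A_s$ is $U_s$ on $P$, and $B_s$ is $U_{\ell-s}(-\ell)$ on $P'$. By part~\ref{it:span} of that lemma,
\begin{equation}
  \label{eq:Cx}
  \cC_x\text{ is generated by }A_{\ell+1},\dots,A_k.
\end{equation}

\begin{proof}[Proof of theorem~\ref{thm:fiber}]
  Let $\cG$ and $\cG'$ be coherent sheaves on $P$ and $P'$, viewed as sheaves on $Z$ and $Z'$. We have $p^{-1}(P)=p'^{-1}(P')=P\times P'$, and $\cO_E(-E)$ restricts to $\cO(1,1)$ there. So lemma~\ref{lem:excess}, applied to the two blowups, gives
  \begin{equation}
    \cH^{-r}(\LL\tau^*\cG)\cong\cG(r)\boxtimes\Omega_{P'}^r(r),\qquad
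    \cH^{-t}(\LL\tau'^*\cG')\cong\Omega_P^t(t)\boxtimes\cG'(t).
  \end{equation}
  Twist the first formula by $\cO_{\tilde X}(\ell E)$, which restricts to $\cO(-\ell,-\ell)$, and substitute $r=\ell-t$. On $P\times P'$ the maps $\tau$ and $\tau'$ are the two projections. Pushing forward and using \eqref{eq:adjoint}, we find that
  \begin{align}
    \Psi\radj(\cG)&\text{ is filtered by }\RR\Gamma(P,\cG(-t))\otimes_\kk B_t, && t=0,1,\dots,\ell, \label{eq:filterR}\\
    \Psi(\cG')&\text{ is filtered by }\RR\Gamma(P',\cG'(t))\otimes_\kk A_t, && t=k,k-1,\dots,0. \label{eq:filter}
  \end{align}
  The same then holds when $\cG$ and $\cG'$ are shifts of sheaves.

  Take $\cG=A_s$ in \eqref{eq:filterR}. As $\ell\leq k$, lemma~\ref{lem:forms}\ref{it:dual} applies to every factor, and only one with $t=s$ can survive. Hence $\Psi\radj(A_s)\cong B_s$ for $s\leq\ell$, and $\Psi\radj(A_s)=0$ for $s>\ell$. By \eqref{eq:Cx}, $\Psi\radj$ vanishes on $\cC_x$.

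  Take $\cG'=B_s$ in \eqref{eq:filter}. The factors with $t>\ell$ come first, and by \eqref{eq:Cx} they build up an object $C_s\in\cC_x$. The cone of $C_s\to\Psi(B_s)$ is filtered by the factors with $t\leq\ell$. For these, lemma~\ref{lem:forms}\ref{it:dual} applies to $B_s(t)=U_{\ell-s}(-(\ell-t))$, so the only nonzero factor is $A_s$. This gives \eqref{eq:triangle}.
\end{proof}

Away from the exceptional loci $\tau$ and $\tau'$ are isomorphisms. So if $y\in X'\setminus Z'$ and $z\in X\setminus Z$ are corresponding points, then
\begin{equation}
  \label{eq:outside}
  \Psi(\cO_y)\cong\cO_z\qquad\text{and}\qquad\Psi\radj(\cO_z)\cong\cO_y.
\end{equation}

\subsection{Fully faithfulness}

\begin{proposition}
  \label{prop:Psi}
  The functor $\Psi$ is fully faithful.
\end{proposition}

\begin{proof}
  Let $\cS\subset\Db(X')$ be the triangulated subcategory of objects $N$ for which the unit $\eta_N\colon N\to\Psi\radj\Psi(N)$ is an isomorphism. If $\End(N)=\kk$ and there is some isomorphism $\Psi\radj\Psi(N)\cong N$, then $N\in\cS$. Indeed, in that case $\Psi(N)\neq0$, so $\eta_N$, which is adjoint to the identity of $\Psi(N)$, is nonzero and hence invertible.

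  This applies to $\cO_y$ for $y\notin Z'$, by \eqref{eq:outside}. It also applies to the objects $B_s$ over any $x\in F$. Theorem~\ref{thm:fiber} gives $\Psi\radj\Psi(B_s)\cong\Psi\radj(A_s)\cong B_s$. Moreover $\End(B_s)=\kk$ by lemma~\ref{lem:forms}\ref{it:simple}, since a shifted sheaf on $P'$ has the same endomorphisms on $X'$ as on $P'$. By lemma~\ref{lem:forms}\ref{it:span}, $\cS$ therefore contains every skyscraper sheaf on $X'$.

  For $M\in\Db(X')$ and $N\in\cS$, the map
  \begin{equation}
    \Hom(M,N)\to\Hom(\Psi(M),\Psi(N))\cong\Hom(\Psi\ladj\Psi(M),N)
  \end{equation}
  is bijective, and it is given by composition with the counit $\Psi\ladj\Psi(M)\to M$. By \eqref{eq:points} the cone of the counit is zero for all $M$, so $\Psi$ is fully faithful.
\end{proof}

The next computation is the one used in \cite{BFR} for the semiorthogonality of the $\Phi_m$. Allowing $m=m'$ in it yields their fully faithfulness as well.

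\begin{proposition}
  \label{prop:Phi}
  If $k>\ell$, then every $\Phi_m$ is fully faithful. If $0<m-m'<k-\ell$, then $\RHom_X(\Phi_m(\cE),\Phi_{m'}(\cF))=0$ for all $\cE,\cF\in\Db(F)$.
\end{proposition}

\begin{proof}
  By the projection formula,
  \begin{equation}
    \label{eq:bundle}
    \RHom_Z(\pi^*\cE\otimes\cO_\pi(a),\pi^*\cF\otimes\cO_\pi(b))\cong\RHom_F(\cE,\cF\otimes\RR\pi_*\cO_\pi(b-a)).
  \end{equation}
  This is $\RHom_F(\cE,\cF)$ for $a=b$, and zero for $1\leq a-b\leq k$. Put $\cG\coloneqq\pi^*\cE\otimes\cO_\pi(m)$ and $\cG'\coloneqq\pi^*\cF\otimes\cO_\pi(m')$. Both claims follow if we show that, for $0\leq m-m'<k-\ell$, the map
  \begin{equation}
    \label{eq:push}
    i_*\colon\RHom_Z(\cG,\cG')\to\RHom_X(i_*\cG,i_*\cG')\cong\RHom_Z(\LL i^*i_*\cG,\cG')
  \end{equation}
  is an isomorphism. As sheaves generate $\Db(F)$, we may assume that $\cE$ is a sheaf. The counit $\LL i^*i_*\cG\to\cG$, which induces \eqref{eq:push}, is then an isomorphism on $\cH^0$. By lemma~\ref{lem:excess} the other cohomology sheaves of its source are
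  \begin{equation}
    \cG\otimes\ext{r}\normal_{Z/X}^\vee\cong\pi^*(\cE\otimes\ext{r}\cV'^\vee)\otimes\cO_\pi(m+r),\qquad 1\leq r\leq\ell+1.
  \end{equation}
  Since $1\leq m+r-m'\leq k$, the functor $\RHom_Z(-,\cG')$ vanishes on them by \eqref{eq:bundle}.
\end{proof}

\subsection{Semiorthogonality}
It remains to compare the $\Phi_m$ with $\Psi$.

\begin{proposition}
  \label{prop:orthogonal}
  If $\ell-k\leq m\leq-1$, then $\RHom_X(\Psi(M),\Phi_m(\cE))=0$ for all $M\in\Db(X')$ and $\cE\in\Db(F)$.
\end{proposition}

\begin{proof}
  For every $x\in F$ we have $\Phi_m(\cO_x)\in\cC_x$, so theorem~\ref{thm:fiber} gives
  \begin{equation}
    \RHom_F(\Phi_m\ladj\Psi(M),\cO_x)\cong\RHom_{X'}(M,\Psi\radj\Phi_m(\cO_x))=0.
  \end{equation}
  Hence $\Phi_m\ladj\Psi(M)=0$ by \eqref{eq:points}, and the claim follows by adjunction.
\end{proof}

\subsection{Generation}
Write $\cT_1,\dots,\cT_n$ for the components of \eqref{eq:sod}, from left to right, and $\cT$ for the subcategory they generate. The following completes the proof of theorem~\ref{thm:flip}.

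\begin{proposition}
  \label{prop:generation}
  We have $\cT=\Db(X)$.
\end{proposition}

\begin{proof}
  Let $x\in F$. By definition $\cT$ contains $\cC_x$. So it contains $A_s$ for $s>\ell$ by \eqref{eq:Cx}, and for $s\leq\ell$ by \eqref{eq:triangle}. By lemma~\ref{lem:forms}\ref{it:span} it contains $\cO_z$ for every $z\in P$. Letting $x$ vary and using \eqref{eq:outside}, we see that $\cT$ contains all skyscraper sheaves on $X$.

  We conclude by the usual formal argument. The inclusion of each $\cT_a$ has a left adjoint $\lambda_a$, by propositions~\ref{prop:Psi} and~\ref{prop:Phi}. Given $M_0\in\Db(X)$, complete the units of adjunction to triangles
  \begin{equation}
    M_a\to M_{a-1}\to\lambda_a(M_{a-1})\xrightarrow{+1},\qquad a=1,\dots,n.
  \end{equation}
  Then $\RHom(M_a,\cT_b)=0$ for $b=a$ by construction, and for $b<a$ by induction and semiorthogonality. Thus $\RHom(M_n,\cT)=0$, and $M_n=0$ by \eqref{eq:points}. The triangles now show that $M_0\in\cT$.
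\end{proof}

\end{document}
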